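\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\def\A{\mathcal A}
\def\M{\mathcal M}
\def\I{\mathcal I}
\def\E{\mathbb E}
\def\j{\mathsf j}

\begin{document}

\title[Optimal factorization on $C^*$-algebras]{Optimal factorization of absolutely summing operators on $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be an absolutely summing operator from a $C^*$-algebra $\A$ into an arbitrary Banach space $Y$. We attach to $T$ an absolutely summing operator on a commutative algebra, and show that if this operator factors through a positive Hilbert space operator $D$, then $T$ factors through $D^{1/2}$. If $Y$ is $\theta$-Hilbertian, it follows that $T$ factors through an operator of Schatten norm $\sigma_{4/\theta}$ at most $\pi_1(T)$. The constant and the exponent are best possible for every $\theta$. For $Y=\ell_2$ this gives Randrianantoanina's factorization theorem with the optimal constant, and we prove that $S_4$ is then the smallest quasi-Banach ideal that can be used, unless $\A$ is subhomogeneous. As an application, a modulus of capacity in the sense of Pe\l czy\'nski exists for the range $Y$ if and only if $Y$ has nontrivial type. It is of exact order $\varepsilon^{-4}$ for every infinite dimensional space of type $2$.
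\end{abstract}

\maketitle

\section{Introduction}

Absolutely summing operators from a $C(K)$-space into $\ell_2$ factor through Hilbert--Schmidt operators. By the examples of Gordon and Lewis \cite{GL}, this fails for noncommutative $C^*$-algebras. Randrianantoanina showed in \cite{R1} that an absolutely summing operator $T$ from a $C^*$-algebra into $\ell_2$ is still compact. In \cite{R2} he proved that $T=KJ$ with $\|J\|\le1$ and $\sigma_4(K)\le2(1+\varepsilon)\pi_1(T)$, that no Schatten class $S_p$ with $p<4$ will do, and that the $\varepsilon$-capacity of the image of the unit ball is $O(\varepsilon^{-4})$. The last statement answered a question of Pe\l czy\'nski. We know of no later improvement of these results. The closest subsequent work is \cite{R3}, where compactness is extended to all ranges with the compact range property. There remain the questions of the best constant, of the best operator ideal, and of what survives of the factorization when the range is not a Hilbert space.

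The present paper treats these three questions. We prove that, for an arbitrary range, passing from commutative to general $C^*$-algebras costs at most a square root (Theorem~\ref{T2}). Our main theorem follows: an absolutely summing operator into a $\theta$-Hilbertian space factors through $S_{4/\theta}$ with constant $1$ (Theorem~\ref{T1}). In particular $\sigma_4(K)\le\pi_1(T)$ when the range is $\ell_2$, and the class $S_{2q}$ suffices when the range is $L_q$ with $2\le q<\infty$. Finite dimensional examples show that the exponent $2q$ is sharp (Theorem~\ref{T4}). For the range $\ell_2$ they show more: on any $C^*$-algebra that is not subhomogeneous, $S_4$ cannot be replaced by a quasi-Banach ideal that does not contain it (Theorem~\ref{T3}). This rules out the Lorentz ideals $S_{4,r}$ with $r<4$, which the examples of \cite{R2} do not. The last section determines the ranges for which Pe\l czy\'nski's question has a positive answer (Theorem~\ref{T5}). We do not determine the best Schatten exponent for $L_q$ with $1<q<2$, the best ideal for $L_q$ with $q>2$, or the best capacity exponent for spaces of type $p<2$.

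The idea of lifting $T^*$ to the bidual of the algebra and then applying $T$ a second time is due to Randrianantoanina \cite{R1,R2,R3}. We make the lifting pass through a commutative algebra, and we replace his scalar product by a geometric mean of two forms in the sense of Pusz and Woronowicz \cite{PW}. The map that results is a variant of the dual map of Accardi and Cecchini \cite{AC}. The two commutative statements that we need, Propositions~\ref{P2} and~\ref{P5}, are proved by known methods and are included for completeness.

All spaces are complex. For unexplained notions we refer to \cite{DJT} and \cite{Tak}.

\section{Preliminaries}

We write $B_X$ for the closed unit ball of $X$, and $M_m$ for the algebra of $m\times m$ matrices. Scalar products $(\cdot,\cdot)$ are linear in the first variable, and $p'$ is the exponent conjugate to $p$.

\begin{definition}
An operator $T:X\to Y$ is absolutely summing, written $T\in\Pi_1(X,Y)$, if there is a constant $C$ such that
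$\sum_i\|Tx_i\|\le C\sup_{x^*\in B_{X^*}}\sum_i|\langle x_i,x^*\rangle|$
for all finite families $(x_i)$. The least such $C$ is $\pi_1(T)$.
\end{definition}

We use the following facts from \cite[Chapter 2]{DJT}. If $T\in\Pi_1(X,Y)$, then $T^{**}$ takes its values in $Y$ and $\pi_1(T^{**})=\pi_1(T)$. If $X$ is embedded isometrically in $C(\Omega)$ with $\Omega$ compact, Pietsch's theorem gives a Radon probability $\mu$ such that
\begin{equation}\label{pietsch}
\|Tx\|\le\pi_1(T)\int_\Omega|x(\omega)|\,d\mu(\omega)\qquad(x\in X).
\end{equation}
Conversely, if $\phi$ is a random functional and $\|Tx\|\le\E|\phi(x)|$ for all $x$, then $\pi_1(T)\le\E\|\phi\|$. We also use Khintchine's inequality \cite{LO}: for independent random signs $\epsilon_i$ and complex numbers $a_i$,
\begin{equation}\label{khin}
\Big(\sum|a_i|^2\Big)^{1/2}\le\sqrt2\;\E\Big|\sum\epsilon_ia_i\Big|.
\end{equation}

The singular numbers of a compact Hilbert space operator $K$ are denoted by $s_1(K)\ge s_2(K)\ge\cdots$. The Schatten class $S_p$ is defined by the norm $\sigma_p(K)=(\sum_ks_k(K)^p)^{1/p}$, and $\sigma_\infty$ is the operator norm.

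\begin{definition}
A quasi-Banach ideal $\I$ assigns to each pair of Hilbert spaces a linear space of operators between them, containing those of finite rank, with a complete quasi-norm such that, for a fixed $\kappa\ge1$,
\begin{gather*}
\|K\|\le\|K\|_\I,\qquad\|UKV\|_\I\le\|U\|\,\|K\|_\I\,\|V\|,\\
\|K+K'\|_\I\le\kappa\,(\|K\|_\I+\|K'\|_\I).
\end{gather*}
An operator $T$ between Banach spaces factors through $\I$ if $T=WKJ$ with $K\in\I$ and $W,J$ bounded.
\end{definition}

\begin{definition}
Let $0<\theta<1$. A Banach space is $\theta$-Hilbertian if it is isometric to a complex interpolation space $[Y_0,Y_1]_\theta$ in which $Y_1$ is a Hilbert space. The $1$-Hilbertian spaces are the Hilbert spaces.
\end{definition}

This notion is due to Pisier; see \cite{P2,P4}. For $1<q<\infty$, the space $L_q$ associated with a measure or with a semifinite trace is $\theta$-Hilbertian with $\theta=2/\max(q,q')$; see \cite{BL,PX}.

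If $H$ is a Hilbert space and $R:H\to Y$ is an operator, we define the conjugate linear map $R^\sharp:Y^*\to H$ by
$\langle Rz,y^*\rangle=(z,R^\sharp y^*)$. Thus $\|R^\sharp y^*\|=\|R^*y^*\|$. The next lemma is a standard form of Douglas's lemma \cite{Do}.

\begin{lemma}\label{L1}
Let $T:X\to Y$ and $R:H\to Y$ be operators and let $c\ge0$. Then $T=RJ$ for some $J:X\to H$ with $\|J\|\le c$ if and only if $\|T^*y^*\|\le c\|R^\sharp y^*\|$ for all $y^*\in Y^*$.
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, for $x\in X$ the rule $R^\sharp y^*\mapsto\langle Tx,y^*\rangle$ defines a conjugate linear functional of norm at most $c\|x\|$ on the range of $R^\sharp$. It equals $(Jx,\cdot)$ for a unique $Jx$ in the closure of that range. The map $J$ is linear, $\|J\|\le c$, and $RJ=T$.
\end{proof}

We turn to operator algebras. Every von Neumann algebra $\M$ has a standard form \cite{H1}. This is a faithful normal representation on a Hilbert space $\mathcal H$, together with a conjugate linear isometric involution $\j$ and a cone $\mathcal P\subset\mathcal H$, with these properties:
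\begin{itemize}
\item[(a)] $\j\M\j=\M'$;
\item[(b)] $(\xi,\eta)\ge0$ and $x\,\j x\j\,\xi\in\mathcal P$ for all $\xi,\eta\in\mathcal P$ and $x\in\M$;
\item[(c)] every normal positive functional on $\M$ is $x\mapsto(x\xi,\xi)$ for some $\xi\in\mathcal P$.
\end{itemize}
The noncommutative little Grothendieck theorem of Pisier and Haagerup \cite{P1,H2} states that an operator $J$ from a $C^*$-algebra into a Hilbert space satisfies
\begin{equation}\label{GT}
\sum\|Jy_k\|^2\le\|J\|^2\Big(\Big\|\sum y_k^*y_k\Big\|+\Big\|\sum y_ky_k^*\Big\|\Big).
\end{equation}

\begin{definition}
A $C^*$-algebra is subhomogeneous if the dimensions of its irreducible representations have a finite upper bound.
\end{definition}

\begin{lemma}\label{L2}
Suppose that $\A$ is not subhomogeneous, and let $T_0:M_m\to Y$ be an operator. There is $T:\A\to Y$ with $\pi_1(T)\le\pi_1(T_0)$ and $\|T^*y^*\|=\|T_0^*y^*\|$ for all $y^*$. Consequently, if $T=RJ$ is a factorization through a Hilbert space with $\|J\|\le1$, then $T_0=RJ_0$ with $\|J_0\|\le1$.
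\end{lemma}

\begin{proof}
Compress an irreducible representation of dimension at least $m$ to an $m$-dimensional subspace. This gives a contraction $Q:\A\to M_m$, and $Q(B_\A)$ is dense in $B_{M_m}$ by Kaplansky's density theorem. Take $T=T_0Q$. The last assertion follows from Lemma~\ref{L1}.
\end{proof}

\section{Main Theorem}

\begin{theorem}\label{T1}
Let $\A$ be a $C^*$-algebra, let $Y$ be $\theta$-Hilbertian with $0<\theta\le1$, and let $T\in\Pi_1(\A,Y)$. There are a Hilbert space $H$ and operators $J:\A\to H$, $K:H\to H$ and $W:H\to Y$ such that:
\begin{itemize}
\item[(1)] $T=WKJ$;
\item[(2)] $\|J\|\le1$ and $\|W\|\le1$;
\item[(3)] $K\in S_{4/\theta}$ and $\sigma_{4/\theta}(K)\le\pi_1(T)$.
\end{itemize}
In particular, every $T\in\Pi_1(\A,\ell_2)$ can be written as $T=KJ$ with $\|J\|\le1$ and $\sigma_4(K)\le\pi_1(T)$.
\end{theorem}

The constant $1$ in (3) cannot be lowered, because $\pi_1(T)=\|T\|\le\|K\|$ when $T$ has rank one. We derive the theorem from a comparison with the commutative case, which requires no assumption on the range.

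\begin{theorem}\label{T2}
Let $\A$ be a $C^*$-algebra, $Y$ a Banach space, and $T\in\Pi_1(\A,Y)$ with $\pi_1(T)\le1$. There are a probability $\mu$ and a contraction $\Phi:L_\infty(\mu)\to\A^{**}$ such that the operator $T_c=T^{**}\Phi:L_\infty(\mu)\to Y$ satisfies $\pi_1(T_c)\le1$ and has the following properties.
\begin{itemize}
\item[(1)] $\|T^*y^*\|^2\le\|y^*\|\,\|T_c^*y^*\|$ for every $y^*\in Y^*$.
\item[(2)] If $T_c=W_0DJ_0$, where $D$ is a positive operator on a Hilbert space $H$ and $J_0,W_0$ are contractions, then $T=WD^{1/2}J$ for some contractions $J:\A\to H$ and $W:H\to Y$.
\end{itemize}
\end{theorem}

By polar decomposition, (2) shows that if all absolutely summing operators from $C(K)$-spaces into $Y$ factor through $S_r$, then all absolutely summing operators from $C^*$-algebras into $Y$ factor through $S_{2r}$. We begin with the construction of $\Phi$.

\begin{proposition}\label{P1}
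Let $T$ be as in Theorem~\ref{T2} and put $\M=\A^{**}$. There are a probability $\mu$, a Hilbert space $H_1$, a contraction $\Phi:L_\infty(\mu)\to\M$ and a contraction $I:\M\to H_1$ with dense range such that the following holds. For every $y^*\in Y^*$ there is $h\in L_\infty(\mu)$ with $\|h\|_\infty\le\|y^*\|$ and
\begin{equation}\label{lift}
\langle T^{**}x,y^*\rangle=(Ix,I\Phi h)\qquad(x\in\M).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Omega$ be the set of triples $\omega=(\phi_\omega,f_\omega,g_\omega)$ in $(B_{\A^*})^3$ such that $f_\omega$ and $g_\omega$ are positive and
$$|\phi_\omega(a^*b)|^2\le g_\omega(a^*a)\,f_\omega(b^*b)\qquad(a,b\in\A).$$
This set is weak* compact. Every $\phi\in B_{\A^*}$ is a coefficient of a representation with respect to two vectors of norm at most $1$, so it is the first entry of such a triple. Hence $x\mapsto(\phi_\omega(x))_\omega$ embeds $\A$ isometrically in $C(\Omega)$. Choose $\mu$ as in \eqref{pietsch}. For $x\in\A$ and $h\in L_\infty(\mu)$ put
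$$f(x)=\int f_\omega(x)\,d\mu,\quad g(x)=\int g_\omega(x)\,d\mu,\quad\psi_h(x)=\int\phi_\omega(x)\overline{h(\omega)}\,d\mu,$$
and regard these as normal functionals on $\M$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
|\psi_h(a^*b)|\le\|h\|_\infty\,g(a^*a)^{1/2}f(b^*b)^{1/2}
\end{equation}
for $a,b\in\A$. By Kaplansky's density theorem, \eqref{CS} holds for all $a,b\in\M$.

Put $\M$ in standard form, and let $\xi,\eta\in\mathcal P$ represent $f,g$ respectively. Both vectors have norm at most $1$. By \eqref{CS} there is a unique operator $t_h$ on $\mathcal H$ that vanishes on $(\M\xi)^\perp$, has its range in $\overline{\M\eta}$, and satisfies
$$(t_hb\xi,a\eta)=\psi_h(a^*b)\qquad(a,b\in\M).$$
Moreover $\|t_h\|\le\|h\|_\infty$. The subspaces $\overline{\M\xi}$ and $\overline{\M\eta}$ reduce $\M$, and for $x\in\M$ we have
$(t_hxb\xi,a\eta)=\psi_h(a^*xb)=(xt_hb\xi,a\eta)$. Therefore $t_h\in\M'$. Since $t_h$ depends conjugate linearly on $h$, the formula $\Phi h=\j t_h\j$ defines a linear contraction from $L_\infty(\mu)$ into $\M$.

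Consider the sesquilinear form
$$\gamma(x,y)=(x\,\j y\j\,\xi,\eta)\qquad(x,y\in\M).$$
By property (b) of the standard form, $0\le\gamma(x,x)\le\|x\|^2$. Let $H_1$ be the Hilbert space obtained from $(\M,\gamma)$ by separation and completion, and let $I:\M\to H_1$ be the natural map. Then
$$(Ix,I\Phi h)=(xt_h\xi,\eta)=(t_hx\xi,\eta)=\psi_h(x)\qquad(x\in\M).$$
Finally, let $y^*\in Y^*$. We have $|\langle Tx,y^*\rangle|\le\|y^*\|\int|\phi_\omega(x)|\,d\mu$ for $x\in\A$. The Hahn--Banach theorem in $L_1(\mu)$ gives $h$ with $\|h\|_\infty\le\|y^*\|$ and $T^*y^*=\psi_h$. This is \eqref{lift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Take $\Phi$ and $I$ from Proposition~\ref{P1}. Then $\pi_1(T_c)\le\pi_1(T^{**})\le1$. By \eqref{lift} we have $\|T^{**}x\|\le\|Ix\|$, so $T^{**}=VI$ for a contraction $V:H_1\to Y$. Put $G=VV^\sharp:Y^*\to Y$. This map is conjugate linear, and
\begin{equation}\label{herm}
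\langle Gy^*,z^*\rangle=(V^\sharp y^*,V^\sharp z^*)=\overline{\langle Gz^*,y^*\rangle}.
\end{equation}
In particular,
\begin{equation}\label{TG}
\|T^*y^*\|^2\le\|V^\sharp y^*\|^2=\langle Gy^*,y^*\rangle.
\end{equation}
Let $z^*\in B_{Y^*}$ and choose $h$ for $z^*$ as in \eqref{lift}. Since $I$ has dense range, $V^\sharp z^*=I\Phi h$. Hence $Gz^*=T_ch$, with $\|h\|_\infty\le1$. By \eqref{herm},
$|\langle Gy^*,z^*\rangle|=|\langle T_ch,y^*\rangle|\le\|T_c^*y^*\|$. Taking the supremum over $z^*$ gives
\begin{equation}\label{key}
\|Gy^*\|\le\|T_c^*y^*\|\qquad(y^*\in Y^*).
\end{equation}
Assertion (1) follows from \eqref{TG} and \eqref{key}.

Now assume that $T_c=W_0DJ_0$ as in (2). Then \eqref{key} gives $\|Gy^*\|\le\|DW_0^\sharp y^*\|$. Both $G$ and $DW_0^\sharp$ are conjugate linear, so there is a linear contraction $W_1:H\to Y$ with $G=W_1DW_0^\sharp$. Put $W=(W_0+W_1)/2$. For $y^*\in Y^*$ let $u=D^{1/2}W_0^\sharp y^*$ and $v=D^{1/2}W_1^\sharp y^*$. Then $(u,v)=\langle Gy^*,y^*\rangle$ is real, and so
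$$\|T^*y^*\|^2\le(u,v)\le\Big\|\frac{u+v}2\Big\|^2=\|(WD^{1/2})^\sharp y^*\|^2.$$
Lemma~\ref{L1} provides the contraction $J$.
\end{proof}

It remains to treat commutative algebras.

\begin{proposition}\label{P2}
Let $Y$ be $\theta$-Hilbertian, let $\Delta$ be compact, and let $T_c:C(\Delta)\to Y$ satisfy $\pi_1(T_c)\le1$. Then $T_c=W_0DJ_0$, where $J_0,W_0$ are contractions and $D$ is a positive Hilbert space operator with $\sigma_{2/\theta}(D)\le1$.
\end{proposition}

\begin{proof}
Put $r=2/\theta$ and $s=2/(1-\theta)$, with $s=\infty$ if $\theta=1$. For every finite scalar matrix $a=(a_{ij})$ and all $y_j\in Y$,
\begin{equation}\label{interp}
\Big(\sum_i\Big\|\sum_ja_{ij}y_j\Big\|^2\Big)^{1/2}\le\sigma_s(a)\Big(\sum_j\|y_j\|^2\Big)^{1/2}.
\end{equation}
Indeed, this holds with $\sigma_2(a)$ in every Banach space and with $\sigma_\infty(a)$ in a Hilbert space. Bilinear complex interpolation \cite[Theorem 4.4.1]{BL} gives the general case.

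By \eqref{pietsch} there are a probability $\nu$ on $\Delta$ and a contraction $U:L_1(\nu)\to Y$ that extends $T_c$. Let $h_1,\dots,h_m$ be simple functions. Write $h_i=\sum_ja_{ij}u_j$, where $u_j=\nu(E_j)^{-1/2}1_{E_j}$ and the $E_j$ are disjoint sets of positive measure. The $u_j$ are orthonormal in $H=L_2(\nu)$, and $\sum_j\|Uu_j\|^2\le\sum_j\nu(E_j)\le1$. The positive operator $\rho=\sum_i(\cdot,h_i)h_i$ has $\sigma_{s/2}(\rho)=\sigma_s(a)^2$. The exponents $r/2$ and $s/2$ are conjugate, so \eqref{interp} gives
$$\sum_i\|Uh_i\|^2\le\sigma_{s/2}(\rho)=\max_{P\in\mathcal C}\sum_i(Ph_i,h_i),$$
where $\mathcal C$ is the positive part of the unit ball of $S_{r/2}(H)$.

The set $\mathcal C$ is convex and compact in the weak operator topology. The functions $P\mapsto\sum_i[(Ph_i,h_i)-\|Uh_i\|^2]$ form a convex cone of continuous affine functions on $\mathcal C$, and each has a nonnegative maximum. By the minimax theorem there is one $P\in\mathcal C$ at which all of them are nonnegative. With $D=P^{1/2}$ we get $\sigma_r(D)\le1$ and $\|Uh\|\le\|Dh\|$ for simple $h$, hence for all $h\in H$. Thus $U|_H=W_0D$ for a contraction $W_0$. Let $J_0:C(\Delta)\to H$ be the natural map.
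\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We may assume $\pi_1(T)=1$. Apply Proposition~\ref{P2} to the operator $T_c$ of Theorem~\ref{T2}, whose domain $L_\infty(\mu)$ is a $C(\Delta)$-space. Part (2) of that theorem gives $T=WKJ$ with $K=D^{1/2}$, and $\sigma_{4/\theta}(K)=\sigma_{2/\theta}(D)^{1/2}\le1$. When $Y=\ell_2$, replace $K$ by $WK$.
\end{proof}

\begin{corollary}
Let $1<q<\infty$. Every absolutely summing operator from a $C^*$-algebra into a space $L_q$, associated with a measure or with a semifinite trace, factors through $S_{2\max(q,q')}$ with constant $1$.
\end{corollary}

\begin{remark}
The factorization through $S_{4/\theta}$ holds, with some constant, for every domain $X$ whose bidual is the image of a $C^*$-algebra under an operator $Q$. Indeed, $\|T^*y^*\|\le C\|(T^{**}Q)^*y^*\|$ by the open mapping theorem, and Lemma~\ref{L1} applies. As in \cite{R2}, this covers $JB^*$-triples.
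\end{remark}

\medskip
We now show that Theorem~\ref{T1} is optimal. For the range $\ell_2$ we can identify the best ideal.

\begin{theorem}\label{T3}
Let $\A$ be a $C^*$-algebra that is not subhomogeneous, for instance the algebra of compact operators on $\ell_2$. Let $\I$ be a quasi-Banach ideal. Then every $T\in\Pi_1(\A,\ell_2)$ factors through $\I$ if and only if $S_4\subset\I$.
\end{theorem}

The hypothesis on $\A$ is necessary. The bidual of a subhomogeneous algebra is isomorphic as a Banach space to a $C(\Delta)$-space, so $S_2$ suffices there by Proposition~\ref{P2}.

The examples in \cite{R2} force many singular numbers of one size. We need examples that force all sizes at once. To get them we place rectangular versions of the Gordon--Lewis operator on different tensor factors and in disjoint rows.

\begin{proposition}\label{P3}
Let $\alpha_1\ge\dots\ge\alpha_N>0$ with $\sum\alpha_k^4=1$. There are an integer $m$ and an operator $T:M_m\to\ell_2^N$ with $\pi_1(T)\le2\sqrt2$ such that every factorization $T=KJ$ through a Hilbert space with $\|J\|\le1$ satisfies
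\begin{equation}\label{lower}
\sum_{k=1}^N\frac{\alpha_k^6}{s_k(K)^2}\le24.
\end{equation}
\end{proposition}

\begin{proof}
For $j\ge1$ put $n_j=2^j$ and $\Lambda_j=\{k:\ n_j^{-1}<\alpha_k^2\le2n_j^{-1}\}$. From now on $j$ runs over the finitely many indices with $\Lambda_j\ne\emptyset$. Let $p_j=\lceil|\Lambda_j|/n_j\rceil$. Then
\begin{equation}\label{width}
\sum_j\frac{p_j}{n_j}\le\sum_j\frac{|\Lambda_j|}{n_j^2}+\sum_j\frac1{n_j}\le2.
\end{equation}
Consider the Hilbert spaces
$$E=\bigotimes_j\ell_2^{n_j},\qquad E_j=\bigotimes_{i\ne j}\ell_2^{n_i},\qquad F=\bigoplus_j\bigoplus_{b=1}^{p_j}E_j.$$
For each $j$ we identify $E$ with $\ell_2^{n_j}\otimes E_j$. An operator $x:E\to F$ is then a family of operators $x_{jba}$ on $E_j$, with $b\le p_j$ and $a\le n_j$: the $(j,b)$ component of $x(e_a\otimes z)$ is $x_{jba}z$. Let $\tau_j$ be the normalized trace on $E_j$, and define the Hilbert space valued operator
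$$T_0x=\big(n_j^{-1}\tau_j(x_{jba})\big)_{j,b,a}.$$

We first estimate $\pi_1(T_0)$. Take independent random signs $\epsilon_{ja}$ and $\epsilon'_{jb}$, and put
$$\xi_j=n_j^{-1/2}\sum_a\epsilon_{ja}e_a,\qquad\xi=\bigotimes_j\xi_j,\qquad\zeta_j=\bigotimes_{i\ne j}\xi_i.$$
Let $\eta=(n_j^{-1/2}\epsilon'_{jb}\zeta_j)_{j,b}\in F$. Then $\|\xi\|=1$, and $\|\eta\|\le\sqrt2$ by \eqref{width}. We have
$$(x\xi,\eta)=\sum_{j,b}\epsilon'_{jb}Z_{jb},\qquad Z_{jb}=n_j^{-1}\sum_a\epsilon_{ja}(x_{jba}\zeta_j,\zeta_j).$$
The vector $\zeta_j$ is independent of $(\epsilon_{ja})_a$, and $\E(w\zeta_j,\zeta_j)=\tau_j(w)$ for every operator $w$ on $E_j$. Jensen's inequality and \eqref{khin} give
$$\E|Z_{jb}|\ge\frac1{n_j}\,\E\Big|\sum_a\epsilon_{ja}\tau_j(x_{jba})\Big|\ge\frac1{\sqrt2\,n_j}\Big(\sum_a|\tau_j(x_{jba})|^2\Big)^{1/2}.$$
Now apply \eqref{khin} to the signs $\epsilon'_{jb}$, and then the triangle inequality in $\ell_2$:
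$$\E|(x\xi,\eta)|\ge\frac1{\sqrt2}\,\E\Big(\sum_{j,b}|Z_{jb}|^2\Big)^{1/2}\ge\frac1{\sqrt2}\Big(\sum_{j,b}(\E|Z_{jb}|)^2\Big)^{1/2}\ge\frac12\|T_0x\|.$$
Hence $\pi_1(T_0)\le2\sqrt2$.

Since $|\Lambda_j|\le p_jn_j$, we can assign to the indices $k\in\Lambda_j$ distinct triples $(j,b,a)$. The operators from $E$ to $F$ form a corner of the algebra $M_m$ of operators on $E\oplus F$. Let $T:M_m\to\ell_2^N$ be the compression to this corner, followed by $T_0$ and by the projection onto the $N$ assigned coordinates. Then $\pi_1(T)\le2\sqrt2$.

Let $y_{jba}:E\to F$ be the operator whose only nonzero entry is $n_j^{-1/2}1_{E_j}$, in position $(j,b,a)$. Summing over all triples, we find
$$\sum y_{jba}y_{jba}^*=1_F,\qquad\sum y_{jba}^*y_{jba}=\Big(\sum_j\frac{p_j}{n_j}\Big)1_E\le2\cdot1_E.$$
Write $y_k$ for the operator whose triple is assigned to $k$. Then $Ty_k=t_ke_k$, where $t_k=n_j^{-3/2}$ for $k\in\Lambda_j$. The sequence $(t_k)$ is nonincreasing, and $t_k^2\ge\alpha_k^6/8$.

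Suppose that $T=KJ$ with $\|J\|\le1$. Then $K$ is onto, and the least squared norm of a preimage of $e_k$ under $K$ is $((KK^*)^{-1}e_k,e_k)$. By \eqref{GT},
$$3\ge\sum_k\|Jy_k\|^2\ge\sum_kt_k^2\,((KK^*)^{-1}e_k,e_k).$$
For every $l$, the first $l$ diagonal entries of $(KK^*)^{-1}$ add up to at least the sum of its $l$ smallest eigenvalues, which are $s_1(K)^{-2},\dots,s_l(K)^{-2}$. Summation by parts therefore gives $3\ge\sum_kt_k^2s_k(K)^{-2}$, and \eqref{lower} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Sufficiency is Theorem~\ref{T1}. Assume that $S_4\not\subset\I$. Write $D_\alpha$ for the diagonal operator with entries $\alpha_k$, and put
$$c_N=\sup\{\|D_\alpha\|_\I:\ \alpha\in\mathbb C^N,\ \|\alpha\|_4\le1\}<\infty.$$
If the nondecreasing sequence $(c_N)$ were bounded, the Schmidt expansion of every operator in $S_4$ would converge in $\I$. Hence $c_N\to\infty$.

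Fix $N$. Choose a positive nonincreasing sequence $\alpha$ of length at most $N$ with $\|\alpha\|_4=1$ and $\|D_\alpha\|_\I\ge c_N/2$. Proposition~\ref{P3} and Lemma~\ref{L2} give an operator $T_N$ on $\A$ with $\pi_1(T_N)\le2\sqrt2$ such that \eqref{lower} holds whenever $T_N=KJ$ and $\|J\|\le1$. Consider such a factorization. Define $\delta>0$ by $\kappa(24\delta^2)^{1/4}=1/4$, and let $\Sigma=\{k:\ s_k(K)<\delta\alpha_k\}$. By \eqref{lower}, $\sum_{k\in\Sigma}\alpha_k^4\le24\delta^2$. Outside $\Sigma$ we have $\alpha_k\le\delta^{-1}s_k(K)$. Splitting $D_\alpha$ accordingly, we obtain
$$\frac{c_N}2\le\|D_\alpha\|_\I\le\kappa\Big(\delta^{-1}\|K\|_\I+(24\delta^2)^{1/4}c_N\Big)=\frac\kappa\delta\|K\|_\I+\frac{c_N}4.$$
Thus $\|K\|_\I\ge\delta c_N/(4\kappa)$.

Choose $N_i$ with $c_{N_i}\ge4^i$, and let $T=(2^{-i}T_{N_i})_{i\ge1}$, with values in the Hilbert sum of the ranges. Then $\pi_1(T)\le2\sqrt2$. Suppose that $T=KJ$ with $\|J\|\le1$ and $K\in\I$. Composing with the coordinate projections gives $2^i\|K\|_\I\ge\delta4^i/(4\kappa)$ for all $i$, which is impossible.
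\end{proof}

Since $\ell_q$ is $(2/q)$-Hilbertian for $q\ge2$, the next theorem shows that the exponent $4/\theta$ is sharp for every $\theta$. Together with Proposition~\ref{P2}, it also shows that the square root in Theorem~\ref{T2} is needed.

\begin{theorem}\label{T4}
Let $2\le q<\infty$ and suppose that $\A$ is not subhomogeneous. There is $T\in\Pi_1(\A,\ell_q)$ that factors through no class $S_r$ with $r<2q$.
\end{theorem}

\begin{proposition}\label{P4}
For $2\le q<\infty$ there is $\beta_q>0$ with the following property. For every $n\ge1$ and $N=\lceil n^q\rceil$ there are an integer $m$ and an operator $T:M_m\to\ell_q^N$ such that $\pi_1(T)\le1$ and
$$\|T^*v\|\ge\beta_qn^{-1/2}\|v\|_2\qquad(v\in\mathbb C^N).$$
\end{proposition}

\begin{proof}
Let $\epsilon_{kab}$, for $k\le N$ and $a,b\le n$, be independent signs on a finite probability space $\Omega$. Equip $\mathcal B=L_\infty(\Omega;M_n)$ with the tracial state $\tau=\E\otimes n^{-1}\operatorname{tr}$. The elements $u_k=n^{-1/2}(\epsilon_{kab})_{a,b}$ are orthonormal in $L_2(\tau)$. Define $T_0:\mathcal B\to\ell_q^N$ by $T_0x=(\tau(u_k^*x))_k$. Then
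$$T_0x=n^{-3/2}\,\E\,\Gamma(\omega)x(\omega),$$
where $\Gamma(\omega):\ell_2^{n^2}\to\ell_q^N$ is the matrix with entries $\epsilon_{kab}(\omega)$. Chevet's inequality and the comparison of signs with Gaussian variables \cite[Chapters 3 and 4]{LT} give
$$\E\|\Gamma\|\le C(n+\sqrt q\,N^{1/q})\le C_qn.$$
Let $\xi,\eta\in\ell_2^n$ be independent vectors of random signs, normalized to have length one, and let $\E'$ denote expectation with respect to them. Two applications of \eqref{khin}, as in the proof of Proposition~\ref{P3}, give $\sigma_2(w)\le2n\,\E'|(w\xi,\eta)|$ for $w\in M_n$. Therefore
$$\|T_0x\|\le2n^{-1/2}\,\E\,\E'\big[\|\Gamma(\omega)\|\,|(x(\omega)\xi,\eta)|\big],$$
and so $\pi_1(T_0)\le2C_q\sqrt n$.

Let $\|v\|_2=1$ and $Z=\sum v_ku_k^*$, so that $\|T_0^*v\|=\tau(|Z|)$ and $\tau(|Z|^2)=1$. The entries of $Z$ are independent and centered, with $\E|Z_{ab}|^2=1/n$ and $\E|Z_{ab}|^4\le3/n^2$. In
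$$\tau(|Z|^4)=\frac1n\sum_{a,b,c,d}\E\,Z_{ab}\overline{Z_{cb}}Z_{cd}\overline{Z_{ad}}$$
only the terms with $a=c$ or $b=d$ contribute. Hence $\tau(|Z|^4)\le(2(n-1)+3)/n\le3$. H\"older's inequality $\|Z\|_2^3\le\|Z\|_1\|Z\|_4^2$ now gives $\tau(|Z|)\ge1/\sqrt3$.

Realize $\mathcal B$ as a block diagonal subalgebra of some $M_m$. Compose $T_0/(2C_q\sqrt n)$ with the block diagonal projection, which maps $B_{M_m}$ onto $B_{\mathcal B}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Let $T_n:\A\to\ell_q^N$ be given by Proposition~\ref{P4} and Lemma~\ref{L2}. Suppose that $T_n=WKJ$, with $W,J$ contractions and $K$ compact. Then $\beta_qn^{-1/2}\|v\|_2\le\|(WK)^\sharp v\|$ for all $v$. By Lemma~\ref{L1}, the identity $\ell_2^N\to\ell_q^N$ equals $WKJ'$ for some $J'$ with $\|J'\|\le\sqrt n/\beta_q$.

Let $l=\lceil N/2\rceil$. There is a subspace $E\subset\ell_2^N$ of codimension less than $l$ on which $KJ'$ has norm at most $s_l(K)\sqrt n/\beta_q$. The orthogonal projection $P$ onto $E$ has trace at least $N/2$, so $\|Pe_k\|^2\ge1/2$ for some $k$. The unit vector $z=Pe_k/\|Pe_k\|\in E$ has $\|z\|_q\ge|z_k|\ge1/\sqrt2$. It follows that $s_l(K)\ge\beta_q/\sqrt{2n}$, and hence
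$$\sigma_r(K)\ge2^{-1/2-1/r}\beta_q\,n^{q/r-1/2}.$$

Let $T=(i^{-2}T_{2^i})_{i\ge1}$, with values in the $\ell_q$-sum of the ranges. This operator is absolutely summing. A factorization of $T$ through $S_r$ would give $2^{i(q/r-1/2)}=O(i^2)$, which forces $r\ge2q$.
\end{proof}

\section{Measure of compactness}

We apply Theorem~\ref{T2} to Pe\l czy\'nski's question for an arbitrary range, using the terminology of \cite{R2}.

\begin{definition}
The $\varepsilon$-capacity $H_\varepsilon(A)$ of a subset $A$ of a Banach space is $\log_2$ of the least number of sets of diameter at most $2\varepsilon$ that cover $A$. The modulus of capacity of a Banach space $Y$ is
$$\mathsf h_Y(\varepsilon)=\sup H_\varepsilon(T(B_\A))\in[0,\infty],$$
where the supremum runs over all $C^*$-algebras $\A$ and all $T:\A\to Y$ with $\pi_1(T)\le1$. We write $\mathsf h_Y^c(\varepsilon)$ when $\A$ is restricted to the algebras $C(\Delta)$.
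\end{definition}

Recall that $Y$ has type $p\in(1,2]$ with constant $t_p$ if $\E\|\sum\epsilon_iy_i\|^p\le t_p^p\sum\|y_i\|^p$ for all finite families. It has nontrivial type if this holds for some $p>1$. The bound $\mathsf h_{\ell_2}(\varepsilon)\le C\varepsilon^{-4}$ is \cite[Theorem 4]{R2}.

\begin{theorem}\label{T5}
For every Banach space $Y$ and every $\varepsilon>0$,
\begin{equation}\label{cap}
\mathsf h_Y^c(\varepsilon)\le\mathsf h_Y(\varepsilon)\le\mathsf h_Y^c(\varepsilon^2).
\end{equation}
Moreover:
\begin{itemize}
\item[(1)] if $Y$ has type $p>1$, then $\mathsf h_Y(\varepsilon)\le3(12t_p)^{p'}\varepsilon^{-2p'}$;
\item[(2)] if $Y$ does not have nontrivial type, then $\mathsf h_Y(1/10)=\infty$;
\item[(3)] if $Y$ is infinite dimensional, then $\mathsf h_Y(\varepsilon)\ge c\,\varepsilon^{-4}$ for $\varepsilon\le\varepsilon_0$, where $c,\varepsilon_0>0$ are absolute constants.
\end{itemize}
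Thus $\mathsf h_Y$ is finite everywhere if and only if $Y$ has nontrivial type, and it has exact order $\varepsilon^{-4}$ when $Y$ is infinite dimensional and of type $2$.
\end{theorem}

The commutative estimate that we need comes from Maurey's empirical method; see \cite{P3}, and \cite{Ca} for closely related entropy bounds.

\begin{proposition}\label{P5}
If $Y$ has type $p>1$, then $\mathsf h^c_Y(\delta)\le3(12t_p/\delta)^{p'}$ for every $\delta>0$.
\end{proposition}

\begin{proof}
The left side vanishes for $\delta\ge1$, so let $\delta<1$. Let $T_c:C(\Delta)\to Y$ have $\pi_1(T_c)\le1$, and extend it to a contraction $U:L_1(\nu)\to Y$ by \eqref{pietsch}. Suppose that $z_1,\dots,z_M$ are points of $T_c(B_{C(\Delta)})$ with mutual distances greater than $\delta$. After a small perturbation that preserves this property, we have $z_l=Uh_l$ with $h_l$ simple and $|h_l|\le1$. Take a finite partition $(E_j)$ on whose sets all the $h_l$ are constant, discard the null sets, and put $F=\sum_j\nu(E_j)^{-1}1_{E_j}\,U(1_{E_j})$. Then $\|F\|\le1$ pointwise, and $z_l=\int h_lF\,d\nu$.

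Let $n=\lceil(12t_p/\delta)^{p'}\rceil$, and let $\omega_1,\dots,\omega_n$ be independent with law $\nu$. Given these points, choose independent variables $\chi_{li}$ with values in $\{\pm1\pm\sqrt{-1}\}$ and with means $h_l(\omega_i)$. Put $X_l=n^{-1}\sum_i\chi_{li}F(\omega_i)$. This is an average of independent vectors of mean $z_l$ and norm at most $\sqrt2$. Symmetrization and the type inequality give
$$\E\|X_l-z_l\|\le2\sqrt2\,t_p\,n^{-1/p'}\le\delta/4.$$
By Markov's inequality there is an outcome for which $\|X_l-z_l\|\le\delta/2$ for at least $M/2$ indices $l$. The corresponding vectors $X_l$ are distinct. For fixed $\omega_1,\dots,\omega_n$ they can take at most $4^n$ values, so $M\le2\cdot4^n$. The balls of radius $\delta$ centered at a maximal separated family cover $T_c(B_{C(\Delta)})$. Its $\delta$-capacity is therefore at most $2n+1\le3(12t_p/\delta)^{p'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}]
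The first inequality in \eqref{cap} is trivial. Let $\pi_1(T)\le1$ and let $T_c$ be as in Theorem~\ref{T2}. Part (1) of that theorem gives
$$\|T^*y^*\|\le\frac\varepsilon2\|y^*\|+\frac1{2\varepsilon}\|T_c^*y^*\|.$$
By the Hahn--Banach theorem, $T(B_\A)$ lies in the closure of
$\frac\varepsilon2B_Y+\frac1{2\varepsilon}T_c(B_{L_\infty(\mu)})$.
If finitely many sets $A_i$ of diameter at most $2\varepsilon^2$ cover $T_c(B_{L_\infty(\mu)})$, then the closures of the sets $\frac\varepsilon2B_Y+\frac1{2\varepsilon}A_i$ cover $T(B_\A)$ and have diameter at most $2\varepsilon$. This proves \eqref{cap}, and (1) follows from Proposition~\ref{P5}.

For (2) we use Pisier's theorem that a space without nontrivial type contains the spaces $\ell_1^n$ uniformly \cite[Chapter 13]{DJT}. For every $n$ it gives $y_1,\dots,y_n\in B_Y$ with $\|\sum a_iy_i\|\ge\frac12\sum|a_i|$ for all real $a_i$. The operator $x\mapsto n^{-1}\sum x_iy_i$ on $\ell_\infty^n$ has summing norm at most $1$. It sends two sign vectors that differ in at least $n/4$ places to points at distance at least $1/4$. As $n\to\infty$ there are arbitrarily large families of sign vectors that pairwise differ in this way.

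For (3), take $T$ from Proposition~\ref{P4} with $q=2$, so that $N=n^2$. By duality, $T(B_{M_m})$ contains the ball of radius $\rho=\beta_2n^{-1/2}$ in $\ell_2^N$. By comparison of volumes, this ball contains $2^{2N}$ points with mutual distances at least $\rho/2$. Dvoretzky's theorem gives $w:\ell_2^N\to Y$ with $\frac12\|z\|\le\|wz\|\le\|z\|$ for all $z$. The operator $wT$ then shows that $\mathsf h_Y(\varepsilon)\ge2n^2$ whenever $\varepsilon<\beta_2n^{-1/2}/8$. It remains to take the largest such $n$.
\end{proof}

\end{document}
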